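\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IQbar}{\overline{\IQ}}
\newcommand{\hproj}[1]{h_{\mathrm{p}}(#1)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quasi-equivalence of Heights and Linear Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(x,y)$ be an algebraic zero of an irreducible polynomial
$P\in\IQbar[X,Y]$ with positive partial degrees $p$ and $q$. Habegger proved
an explicit form of N\'eron's square root estimate for $|h(x)/q-h(y)/p|$.
We give a short proof of his theorem, with a smaller constant, by applying
linear algebra to the recurrence with characteristic polynomial $P$.
It needs no Siegel Lemma, no derivatives and no multiplicity estimate, and
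it treats all points of the curve alike.
\end{abstract}
\keywords{Heights, linear recurrences, Cramer's Rule}
\subjclass[2010]{Primary: 11G50, secondary: 11B37, 11G30, 14H50}
\maketitle

\section{Introduction}

Let $P\in\IQbar[X,Y]$ be irreducible, and assume that $p=\deg_X P$ and
$q=\deg_Y P$ are positive. We wish to compare the absolute logarithmic Weil
heights of the coordinates of a zero $(x,y)\in\IQbar^2$ of $P$. Our
conventions for this height $h$, and for the projective height $\hproj{P}$,
are recalled in Section~\ref{sec:construction}.

The asymptotic equality of $h(x)/q$ and $h(y)/p$, known as
quasi-equivalence, goes back to Siegel \cite{Siegel}. N\'eron's work
\cite{Neron} gives it the quantitative form
\begin{equation}
\label{eq:neron}
\left|\frac{h(x)}{q}-\frac{h(y)}{p}\right|
\le c(P)\max\left\{\frac{h(x)}{q},\frac{h(y)}{p}\right\}^{1/2},
\end{equation}
where $c(P)$ does not depend on $(x,y)$. Habegger's Theorem~1
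\cite{Habegger} states that one may take
\begin{equation}
\label{eq:habegger}
c(P)=5\left(\log\left(2^{\min\{p,q\}}(p+1)(q+1)\right)+\hproj{P}\right)^{1/2}.
\end{equation}

The purpose of this note is to give a simple proof of that result. The
argument also replaces $5$ by $\sqrt 8$ and removes the power of $2$.

\begin{theorem}
\label{thm:main}
Suppose that $P\in\IQbar[X,Y]$ is irreducible and has partial degrees
$p=\deg_X P\ge 1$ and $q=\deg_Y P\ge 1$. Every zero $(x,y)\in\IQbar^2$ of $P$
satisfies \eqref{eq:neron} with
\begin{equation*}
c(P)=\sqrt{8}\,\bigl(\log((p+1)(q+1))+\hproj{P}\bigr)^{1/2}.
\end{equation*}
\end{theorem}

Other explicit estimates are due to Abouzaid \cite{Abouzaid} and Bartolome
\cite{Bartolome}. They rest on Eisenstein's Theorem and have larger constants
than \eqref{eq:habegger}. Feng, Feng, and Shen \cite{FFS} treat heights in
function fields by means of Riemann--Roch spaces. The exponent $1/2$ of
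$\hproj{P}$ cannot be lowered, see Fowler's Remark~3.2 \cite{Fowler}.

For points of large height we obtain a sharper form of Corollary~2
in \cite{Habegger}.

\begin{corollary}
\label{cor:main}
In the situation of Theorem~\ref{thm:main} we have $h(y)\le 2\frac pq h(x)$
as soon as
\begin{equation*}
\max\left\{\frac{h(x)}{q},\frac{h(y)}{p}\right\}
\ge 32\bigl(\log((p+1)(q+1))+\hproj{P}\bigr).
\end{equation*}
\end{corollary}

The closest earlier argument is Habegger's, and we keep his overall plan:
solve a linear system built from the coefficients of $P$, express a large
power $y^m$ through the solution, apply the product formula, and optimize
$m$. He uses Zhang's Absolute Siegel Lemma \cite{Zhang} to find one
congruence $AY^m\equiv B \pmod P$ of small height. The difficulty is that
$A$ may vanish at $(x,y)$. To overcome it he needs a multiplicity estimate
in the function field of the curve, height bounds for iterated derivatives,
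a change of coordinates, and a resultant argument for the singular points.
We avoid all these steps by working with a whole space of solutions, which
is large enough to contain a suitable element for every point.

Here is an outline. View $P$ as the characteristic polynomial of a linear
recurrence of order $q$ with coefficients in $\IQbar[X]$, and consider its
solutions $u$ of length $m+q$ in polynomials of degree less than $n$. In
Section~\ref{sec:construction} we bound the height of a basis of this space
by Cramer's Rule. In Section~\ref{sec:rank} we show that if $n$ is slightly
larger than $mp/q$, then the values $u(x)$ span at least $q$ dimensions for
\emph{every} $x$. So they cannot all satisfy the shorter recurrence attached
to $P(x,Y)/(Y-y)$. For some basis vector, the defects in this shorter
recurrence therefore form a non-zero multiple of $(1,y,\ldots,y^m)$. This
vector has height $mh(y)$, and estimating it directly gives the theorem in
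Section~\ref{sec:completion}.

The individual devices are classical. Cramer's Rule is a standard substitute
for Siegel's Lemma, and it serves this purpose in \cite{FFS}.
Lemma~\ref{lem:generic} adapts a familiar property of recurrences with
irreducible characteristic polynomial, cf.\ Chapter~8 of Lidl and
Niederreiter's book \cite{LN}. Lemma~\ref{lem:special} is a form of the fact
that a minimal polynomial basis stays linearly independent at every point,
for which see Forney \cite{Forney}. Apart from the product formula and
textbook algebra, everything we use is proved below.

Habegger also derives an explicit version of Runge's Theorem from his bound
and its corollary. As our two statements imply his, the deduction in
Section~5 of \cite{Habegger} applies unchanged, and we do not repeat it.

\section{Construction using Cramer's Rule}
\label{sec:construction}

We normalize heights as in \cite{Habegger}; for background see Chapter~1 of
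Bombieri and Gubler's book \cite{BG}. Let $K$ be a number field, always taken
large enough to contain the numbers under discussion. For a place $v$ of $K$,
let $d_v$ be the local degree and let $|\cdot|_v$ be the absolute value that
extends the usual real or $\ell$-adic one on $\IQ$. If $a$ is a vector, a
polynomial, or a vector of polynomials over $K$, then $|a|_v$ is the largest
absolute value of a coefficient of $a$. For $a\ne 0$ put
\begin{equation*}
\hproj{a}=\frac{1}{[K:\IQ]}\sum_v d_v\log|a|_v .
\end{equation*}
This number does not depend on $K$. The product formula shows that it is
non-negative and unchanged by scaling $a$. The Weil height of $y\in K$ is
$h(y)=\hproj{1,y}$, and so
\begin{equation}
\label{eq:geometric}
\hproj{1,y,\ldots,y^m}=mh(y).
\end{equation}

For an integer $N\ge 1$ put $\delta_v(N)=N$ if $v$ is infinite and
$\delta_v(N)=1$ if $v$ is finite. The absolute value of a sum of at most $N$
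terms is at most $\delta_v(N)$ times that of the largest term. When we sum
over all places, such a factor contributes $\log N$ to the height.

From now on $P$, $p$, and $q$ are as in Theorem~\ref{thm:main}, and
\begin{equation*}
S=(p+1)(q+1),\qquad H=\log S+\hproj{P}.
\end{equation*}
Note that $H\ge\log 4>1$. Our first lemma is a standard estimate for division
by a linear factor.

\begin{lemma}
\label{lem:cofactor}
Let $(x,y)\in\IQbar^2$ be a zero of $P$. Then $R=P(x,Y)/(Y-y)$ is a non-zero
polynomial of degree less than $q$, and $\hproj{R}\le ph(x)+H$.
\end{lemma}
\begin{proof}
As $P$ is irreducible and $q\ge 1$, it is not divisible by $X-x$. So
$R\ne0$. Write $P(x,Y)=\sum_{l=0}^q c_lY^l$ and $R=\sum_{j=0}^{q-1}b_jY^j$.
Then
\begin{equation*}
b_j=\sum_{l=j+1}^{q}c_ly^{l-j-1},
\qquad\text{and also}\qquad
b_j=-\sum_{l=0}^{j}c_ly^{l-j-1}\quad\text{if }y\ne0 .
\end{equation*}
We use the first formula if $|y|_v\le 1$ and the second if $|y|_v>1$. In
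both cases
\begin{equation*}
|R|_v\le\delta_v(q)\max_l|c_l|_v
\le\delta_v(q(p+1))\,|P|_v\max\{1,|x|_v\}^p .
\end{equation*}
Since $q(p+1)\le S$, summing over all places gives the bound.
\end{proof}

For $u=(u_0,\ldots,u_{N-1})\in\IQbar(X)^N$ and
$G=\sum_j g_jY^j\in\IQbar(X)[Y]$ of degree less than $N$ we define
\begin{equation*}
\pair{G}{u}=\sum_j g_ju_j .
\end{equation*}
This pairing is $\IQbar(X)$-bilinear. Given integers $m\ge1$ and $n\ge 0$,
let $V(m,n)$ be the $\IQbar$-vector space of all
$u=(u_0,\ldots,u_{m+q-1})\in\IQbar[X]^{m+q}$ whose entries have degree less
than $n$ and which satisfy the recurrence
\begin{equation}
\label{eq:recurrence}
\pair{Y^iP}{u}=0\qquad(0\le i<m).
\end{equation}
In particular, $V(m,0)=\{0\}$.

\begin{lemma}
\label{lem:cramer}
Let $m,n\ge 1$. Then $\dim V(m,n)\ge qn-pm$, and $V(m,n)$ has a basis of
vectors $u$ with $\hproj{u}\le m(n+p)H$.
\end{lemma}
\begin{proof}
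Write $P=\sum_{k,j}a_{kj}X^kY^j$ and $u_i=\sum_{l=0}^{n-1}u_{i,l}X^l$.
Comparing coefficients of $X^e$ turns \eqref{eq:recurrence} into
\begin{equation*}
\sum_{k,j}a_{kj}\,u_{i+j,\,e-k}=0\qquad(0\le i<m,\quad 0\le e<n+p),
\end{equation*}
where only the terms with $0\le e-k<n$ occur. These are $m(n+p)$ linear
equations in $(m+q)n$ unknowns, which gives the bound for the dimension.

Let $\rho\le m(n+p)$ be the rank of this system. Keep $\rho$ independent
equations and solve them for $\rho$ of the unknowns by Cramer's Rule. After
clearing the denominator we get a basis of $V(m,n)$ in which every non-zero
coefficient is, up to sign, a $\rho\times\rho$ minor of the matrix of the
system. A row of this matrix has at most $S$ non-zero entries, each of them
a coefficient of $P$. So such a minor is a signed sum of at most $S^\rho$
products of $\rho$ coefficients of $P$. Hence each basis vector $u$ satisfies
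$|u|_v\le(\delta_v(S)|P|_v)^\rho$ for all $v$, and $\hproj{u}\le\rho H$.
\end{proof}

\section{Rank Estimates}
\label{sec:rank}

In this section $m$ and $n$ are positive integers with
\begin{equation}
\label{eq:mn}
qn>p(m+q-1).
\end{equation}
We first produce $q$ independent solutions by shifting a single longer one.
This is the essential use of the irreducibility of $P$.

\begin{lemma}
\label{lem:generic}
The space $V(m,n)$ contains $q$ vectors that are linearly independent over
$\IQbar(X)$.
\end{lemma}
\begin{proof}
By \eqref{eq:mn} and Lemma~\ref{lem:cramer} there is a non-zero
$u=(u_0,\ldots,u_{m+2q-2})$ in $V(m+q-1,n)$. Its $q$ segments
\begin{equation*}
u^{(j)}=(u_j,\ldots,u_{j+m+q-1})\qquad(0\le j<q)
\end{equation*}
lie in $V(m,n)$. Suppose that $\sum_j g_ju^{(j)}=0$ with $g_j\in\IQbar(X)$
not all zero, and put $G=\sum_{j=0}^{q-1} g_jY^j$. Then
\begin{equation}
\label{eq:both}
\pair{Y^iG}{u}=0\quad(0\le i<q)
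\qquad\text{and}\qquad
\pair{Y^iP}{u}=0\quad(0\le i<m+q-1).
\end{equation}

By Gauss's Lemma $P$ is irreducible in $\IQbar(X)[Y]$. As $G$ is non-zero
and has degree less than $q$, it is invertible modulo $P$. So for
$0\le l\le m+2q-2$ we can write
\begin{equation*}
Y^l=AG+BP\qquad\text{with }A,B\in\IQbar(X)[Y]\text{ and }\deg_Y A<q .
\end{equation*}
Here $\deg_Y(BP)\le m+2q-2$, and so $\deg_Y B<m+q-1$. Now \eqref{eq:both}
gives $u_l=\pair{AG}{u}+\pair{BP}{u}=0$. Thus $u=0$, a contradiction.
\end{proof}

Next we see that no rank is lost on specializing $X$.

\begin{lemma}
\label{lem:special}
For every $x\in\IQbar$ the subspace $\{u(x):u\in V(m,n)\}$ of $\IQbar^{m+q}$
has dimension at least $q$.
\end{lemma}
\begin{proof}
Multiplying or dividing $u$ by $X-x$ preserves \eqref{eq:recurrence}. So the
kernel of the map $u\mapsto u(x)$ on $V(m,n)$ is $(X-x)V(m,n-1)$. The image
therefore has dimension
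\begin{equation*}
\dim V(m,n)-\dim V(m,n-1),
\end{equation*}
which does not depend on $x$. The matrix formed by the vectors from
Lemma~\ref{lem:generic} has a non-zero $q\times q$ minor in $\IQbar[X]$.
Taking for $x$ any point where this minor does not vanish, we find that the
common dimension is at least $q$.
\end{proof}

\section{Completion of Proof}
\label{sec:completion}

\begin{lemma}
\label{lem:key}
Let $(x,y)\in\IQbar^2$ be a zero of $P$. For every integer $s\ge 0$ we have
\begin{equation*}
(s-1)\frac{h(y)}{p}\le(s+1)\frac{h(x)}{q}+s(s+1)H .
\end{equation*}
\end{lemma}
\begin{proof}
Heights are non-negative, so we may assume $s\ge 2$. The positive integers
\begin{equation*}
m=(s-1)q\qquad\text{and}\qquad n=sp
\end{equation*}
satisfy \eqref{eq:mn}, because $p(m+q-1)=qn-p$.

Let $R$ be as in Lemma~\ref{lem:cofactor}. The $m+1$ polynomials
$R,YR,\ldots,Y^mR$ are linearly independent and have degree less than $m+q$.
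So the vectors in $\IQbar^{m+q}$ that pair to zero with all of them form a
space of dimension $q-1$. By Lemma~\ref{lem:special}, the basis in
Lemma~\ref{lem:cramer} has a member $u$ for which $u(x)$ lies outside this
space. In other words, the vector $w=(w_0,\ldots,w_m)$ with entries
\begin{equation*}
w_i=\pair{Y^iR}{u(x)}
\end{equation*}
is not zero. On the other hand, \eqref{eq:recurrence} at $X=x$ yields
\begin{equation*}
w_{i+1}-yw_i=\pair{Y^i(Y-y)R}{u(x)}=\pair{Y^iP(x,Y)}{u(x)}=0
\qquad(0\le i<m).
\end{equation*}
Thus $w=w_0(1,y,\ldots,y^m)$ with $w_0\ne 0$, and $\hproj{w}=mh(y)$ by
\eqref{eq:geometric}.

Each $w_i$ is a sum of at most $qn$ terms, each the product of a coefficient
of $R$, a coefficient of $u$, and a power $x^l$ with $0\le l<n$. Therefore
\begin{equation*}
|w|_v\le\delta_v(qn)\,|R|_v\,|u|_v\max\{1,|x|_v\}^{n}.
\end{equation*}
We sum over all places and insert the bounds from Lemmas~\ref{lem:cofactor}
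and~\ref{lem:cramer}. This gives
\begin{equation*}
mh(y)\le(n+p)h(x)+m(n+p)H+H+\log(qn).
\end{equation*}
As $H\ge1$, we have $H+\log(qn)\le(1+\log(qn))H\le qnH$. With our values of
$m$ and $n$ we arrive at
\begin{equation*}
(s-1)q\,h(y)\le(s+1)p\,h(x)+(s^2-1+s)pqH,
\end{equation*}
and the lemma follows on dividing by $pq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\max\{h(x)/q,h(y)/p\}$. The statement is unchanged if we exchange the
two variables, so we may assume $k=h(y)/p$. Then Lemma~\ref{lem:key} can be
rewritten as
\begin{equation*}
0\le\frac{h(y)}{p}-\frac{h(x)}{q}\le\frac{2k}{s+1}+sH .
\end{equation*}
Let $s\ge 0$ be the integer with $s\le(2k/H)^{1/2}<s+1$. Each of the two
terms on the right is then at most $(2Hk)^{1/2}$. Their sum is at most
$(8Hk)^{1/2}$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Again put $k=\max\{h(x)/q,h(y)/p\}$. The hypothesis $k\ge 32H$ gives
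$(8Hk)^{1/2}\le k/2$. By Theorem~\ref{thm:main}, both $h(x)/q$ and $h(y)/p$
lie in $[k/2,k]$. Hence $h(y)/p\le 2h(x)/q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abouzaid}
M.~Abouzaid, \emph{Heights and logarithmic gcd on algebraic curves},
Int. J. Number Theory \textbf{4} (2008), 177--197.

\bibitem{Bartolome}
B.~Bartolome, \emph{The Skolem--Abouza\"{\i}d theorem in the singular case},
Rend. Lincei Mat. Appl. \textbf{26} (2015), 263--289.

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry},
Cambridge University Press, 2006.

\bibitem{FFS}
R.~Feng, S.~Feng, and L.-Y.~Shen, \emph{Quasi-equivalence of heights in
algebraic function fields of one variable}, arXiv:2111.13025.

\bibitem{Forney}
G.~D.~Forney, Jr., \emph{Minimal bases of rational vector spaces, with
applications to multivariable linear systems}, SIAM J. Control \textbf{13}
(1975), 493--520.

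\bibitem{Fowler}
G.~Fowler, \emph{Andr\'e's theorem and weakly bounded height},
arXiv:2606.29369.

\bibitem{Habegger}
P.~Habegger, \emph{Quasi-equivalence of heights and Runge's theorem},
Number Theory -- Diophantine Problems, Uniform Distribution and Applications,
Springer, Cham, 2017, pp.~257--280; arXiv:1608.04206.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{Neron}
A.~N\'eron, \emph{Quasi-fonctions et hauteurs sur les vari\'et\'es
ab\'eliennes}, Ann. of Math. (2) \textbf{82} (1965), 249--331.

\bibitem{Siegel}
C.~L.~Siegel, \emph{\"Uber einige Anwendungen diophantischer
Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no.~1.

\bibitem{Zhang}
S.~Zhang, \emph{Positive line bundles on arithmetic varieties},
J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
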